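# A short proof of the bifurcation theorems for electron-states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roulley proved that travelling electron layers of the one-dimensional Vlasov–Poisson equation bifurcate from flat strips, for four choices of parameter, and studied the direction of each pitchfork. We obtain all four cases from one scalar equation, using the implicit function theorem and two Fourier coefficients. A single, visibly positive number determines every direction. It also corrects one sign in the original statement. We then prove the companion global theorem by following a plane curve, and remove its loop alternative.

## 1. The theorems

Consider the Vlasov–Poisson equation on $(\mathbb R/\mathbb Z)\times\mathbb R$, with time $\tau$:
$$\partial_\tau F+v\,\partial_xF-\varphi_x\,\partial_vF=0,\qquad \varphi_{xx}=1-\int F\,dv .$$
An *E-state* (electron-state) of speed $c$ is a solution
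$$F=\tfrac1{b-a}\,\mathbf 1_{\{a+r_-(x-c\tau)<v<b+r_+(x-c\tau)\}},$$
where $r_\pm$ have mean zero and $a+r_-<b+r_+$. Put
$$A=a-c,\qquad B=b-c .$$
The condition that both boundaries move with the flow is
$$(B+r_+)\,r_+'=(A+r_-)\,r_-'=\frac{\partial_x^{-1}(r_+-r_-)}{B-A},\tag{1}$$
where $\partial_x^{-1}$ is the primitive of mean zero. This is the system studied in [R1].

Fix an integer $m\ge1$ and real numbers $s\ge1$, $\sigma>0$. Set $k=2\pi m$ and $e_j=\cos(jkx)$. As in [R1], we seek $r=(r_+,r_-)$ in $X^2$, where
$$X=\Big\{f=\sum_{j\ge1}f_je_j:\ \|f\|^2=\sum_{j\ge1}(2\pi j)^{2s}e^{4\pi\sigma j}f_j^2<\infty\Big\}.$$
Such profiles are even, real-analytic and $1/m$-periodic.

In each case below, one parameter $p$ varies and the other data are fixed. We write $\Pi(p)=AB$.

| Case | Parameter | Hypothesis | $p_0$ | $\Pi'(p_0)$ | Sign of $p_2$ |
|---|---|---|---|---|---|
| (i) | $p=c$ | $a<b$ | $\frac{a+b}2\pm\sqrt{\frac{(b-a)^2}4+\frac1{k^2}}$ | $2p_0-a-b$ | $\pm$ |
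| (ii a) | $p=b$ | $k(c-a)>1$ | $c+\frac1{k^2(a-c)}$ | $a-c$ | $-$ |
| (ii b) | $p=b$ | $0<k(a-c)<1$ | $c+\frac1{k^2(a-c)}$ | $a-c$ | $+$ |
| (iii a) | $p=a$ | $k(b-c)>1$ | $c+\frac1{k^2(b-c)}$ | $b-c$ | $+$ |
| (iii b) | $p=a$ | $0<k(c-b)<1$ | $c+\frac1{k^2(b-c)}$ | $b-c$ | $-$ |
| (iv) | $(a,b)=(-p,p)$ | $k\lvert c\rvert>1$ | $\sqrt{c^2-k^{-2}}$ | $-2p_0$ | $-$ |

Let $A_0,B_0$ be the values of $A,B$ at $p_0$, and let $d=B_0-A_0$.

**Theorem 1 (main theorem).** *In each case there is a real-analytic curve of E-states $t\mapsto(p(t),r(t))\in\mathbb R\times X^2$, $|t|<\delta$, with*
$$r(t)=t\Big(kA_0-\frac1{kd},\ -\frac1{kd}\Big)\cos kx+O(t^2),\qquad p(t)=p_0+p_2t^2+O(t^4).$$
*The bifurcation is a pitchfork, and $p_2$ has the sign in the table. Explicitly,*
$$p_2=\frac{k^4A_0^2\,\big(4A_0^4+5A_0^3B_0+6A_0^2B_0^2+5A_0B_0^3+4B_0^4\big)}{24\,d^2\,\Pi'(p_0)}.\tag{2}$$
*Every solution of (1) near $(p_0,0)$ with $r\ne0$ lies on this curve.*

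**Theorem 2 (global continuation).** *Let $s>3/2$. For small enough $\delta$, each of these curves extends to a continuous curve of E-states $\mathbb R\to\mathbb R\times X^2$, which has a real-analytic reparametrization near each $t$. As $t\to\pm\infty$, one of the following holds:*

- *blow-up: $|p(t)|+\|r(t)\|\to\infty$;*
- *collision: $\max_x\,(b+r_+-a-r_-)\to0$.*

*In particular the curve is not periodic. In case (i), blow-up always occurs.*

### Comparison with the original statements

Theorem 1 is [R1, Theorem 1.1], together with formula (2) and local uniqueness. The conditions $m\ge N_1(q)$ and $m\le N_2(q)$ used there mean $k|q|>1$ and $k|q|\le1$. The statement in the arXiv version needs three corrections, all made above.

1. In case (iv) it asserts $p_2<0$ for $c>0$ and $p_2>0$ for $c<0$. The second assertion is false. System (1) is invariant under
$$(A,B,r_+,r_-)\mapsto(-B,-A,-r_-,-r_+).\tag{3}$$
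For symmetric strips this changes $c$ to $-c$ and preserves $p$. The two branches therefore bend the same way, as (2) confirms.

2. Its tangent vector in case (iv) has $p_0-c$ in place of $A_0=-p_0-c$. This is a misprint: the kernel computed in [R1, §2.4] agrees with ours.

3. It allows $k(a-c)=1$ in (ii b) and $k(c-b)=1$ in (iii b). Then $d=0$, so the flat strip and the stated tangent vector are undefined. Our proof still gives a branch at these endpoints; see the end of Section 3.

Theorem 2 implies [R1, Theorem 1.2]. That theorem also allows a periodic curve and two degeneracy alternatives, and its collision alternative has $\min_x$ in place of $\max_x$.

## 2. Previous work and what is new

The only earlier proof of these theorems that I know is Roulley's [R1]. It checks the Crandall–Rabinowitz hypotheses for the $2\times2$ system four times, computing kernels, cokernels and transversality. It then evaluates Shi's second-derivative formula four times, and finds the signs by studying polynomials of degree up to twelve. The global part uses the Dancer–Buffoni–Toland theorem, and the absence of loops is left as an expectation. The two-species sequel [R2] follows the same scheme and keeps the loop alternative.

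Several ideas used below are known.

- Reducing a travelling electrostatic wave to an equation for its potential is classical [BGK].
- The quadratic frequency shift of such "water-bag" waves was computed formally by Dewar and Lindl [DL].
- Noble, Rodrigues and Sun [NRS] construct small periodic waves of the closely related electronic Euler–Poisson system from a planar ODE, and describe their continuation to a peaked wave. In their families the period varies with the amplitude.
- Dividing by the amplitude is the device of Crandall and Rabinowitz [CR]. Continuing analytic arcs through singular points is the idea behind Dancer's theory; see [BT].

**What is new** is the proof, together with the sign correction and the sharper global alternative. We solve for both boundaries in terms of the potential *within the space of mean-zero functions*. The constraints on the means then disappear, and the Taylor coefficients of the equation become divided differences of $w^{-1}$, $w^{-3}$ and $w^{-5}$. All cases reduce to one fact: bifurcation occurs at $k^2AB=1$, and the branch enters the region $k^2AB>1$.

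No bifurcation theorem and no lemma of [R1] is used. Theorem 1 needs only the analytic implicit function theorem in Banach spaces. Theorem 2 also uses basic ODE theory and Puiseux's theorem on plane curves.

## 3. Proof of Theorem 1

Write $f*g=fg-\int_0^1fg$ for the product with its mean removed. This is a bounded bilinear map on $X$, by the usual argument. Indeed, the weight $\omega_j=(1+|j|)^se^{2\pi\sigma|j|}$ satisfies
$$\omega_{i+j}\le2^s\big(\omega_ie^{2\pi\sigma|j|}+e^{2\pi\sigma|i|}\omega_j\big),$$
and one applies Young's inequality and Cauchy–Schwarz, using $s>1/2$.

In every row of the table,
$$\Pi(p_0)=k^{-2},\qquad \Pi'(p_0)\ne0 .\tag{4}$$
These are the only facts about the table used in Steps 1–4.

**Step 1. One scalar equation.** Since $(w+f)f'=(wf+\frac12f*f)'$, system (1) says that for some $\psi\in X$,
$$Br_++\tfrac12r_+*r_+=Ar_-+\tfrac12r_-*r_-=\psi,\qquad \psi''=\frac{r_+-r_-}{B-A}.$$
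Let $w$ be near a nonzero number and let $\psi$ be small. By the implicit function theorem, the equation $wf+\frac12f*f=\psi$ has a unique small solution $f=R(w,\psi)$, analytic in $(w,\psi)$. Iterating $f=\psi/w-f*f/(2w)$ gives
$$R(w,\psi)=\frac\psi w-\frac{\psi*\psi}{2w^3}+\frac{\psi*(\psi*\psi)}{2w^5}+O(\|\psi\|^4).$$
So near $(p_0,0)$, system (1) is equivalent to $r_+=R(B,\psi)$, $r_-=R(A,\psi)$ and
$$-\psi''=\frac{R(A,\psi)-R(B,\psi)}{B-A}=M_1\psi-\frac{M_3}2\,\psi*\psi+\frac{M_5}2\,\psi*(\psi*\psi)+O(\|\psi\|^4),\tag{5}$$
where
$$M_n=\frac{A^{-n}-B^{-n}}{B-A}.$$
Note that $M_1=1/\Pi$. Also $M_5>0$, because $A$ and $B$ have the same sign and $w^{-5}$ has negative derivative.

**Step 2. The branch.** Let $L=(-\partial_x^2)^{-1}$ be the bounded operator $e_j\mapsto e_j/(jk)^2$ on $X$. Let $X_\perp=\{\phi\in X:\phi_1=0\}$. Put $\psi=\alpha g$, with $\alpha\in\mathbb R$, $g=e_1+\phi$ and $\phi\in X_\perp$. Apply $L$ to (5) and divide by $\alpha$:
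$$g-L\Big[M_1g-\frac\alpha2M_3\,g*g+\frac{\alpha^2}2M_5\,g*(g*g)+O(\alpha^3)\Big]=0.\tag{6}$$
The left side is analytic in $(\alpha,p,\phi)$ and, by (4), vanishes at $(0,p_0,0)$. Its derivative in $(p,\phi)$ at that point is
$$(\dot p,\dot\phi)\longmapsto k^2\Pi'(p_0)\,\dot p\,e_1+\sum_{j\ge2}(1-j^{-2})\,\dot\phi_j\,e_j .$$
This is an isomorphism $\mathbb R\times X_\perp\to X$. Hence (6) has a locally unique analytic solution $(p(\alpha),\phi(\alpha))$.

Translation by half a period, $x\mapsto x+\pi/k$, preserves (5) and changes the sign of $\alpha$. By uniqueness, $p(\alpha)$ is even and $\psi(-\alpha)$ is the translate of $\psi(\alpha)$.

**Step 3. The direction.** Along the branch, $M_1=k^2+O(\alpha^2)$ and $\phi=O(\alpha)$. Use $e_1*e_1=\frac12e_2$ and $e_1*e_j=\frac12(e_{j-1}+e_{j+1})$ for $j\ge2$. The coefficients of $e_2$ and $e_1$ in (6) give
$$4k^2\phi_2=k^2\phi_2-\frac\alpha4M_3+O(\alpha^2),\qquad k^2=M_1-\frac\alpha2M_3\phi_2+\frac{\alpha^2}8M_5+O(\alpha^3).$$
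Eliminating $\phi_2$, we obtain
$$\boxed{\,k^2-\frac1{\Pi(p)}=K\alpha^2+O(\alpha^3),\qquad K=\Big(\frac{M_3^2}{24k^2}+\frac{M_5}8\Big)\Big|_{p=p_0}>0.\,}$$
By (4) and the evenness of $p$,
$$p=p_0+\frac{K}{k^4\,\Pi'(p_0)}\,\alpha^2+O(\alpha^4),\qquad r=\alpha\Big(\frac1{B_0},\frac1{A_0}\Big)e_1+O(\alpha^2).\tag{7}$$

**Step 4. There are no other solutions.** Let $\psi=\alpha e_1+\chi$, with $\chi\in X_\perp$, be any small solution of (5) with $p$ near $p_0$. For $j\ge2$ we have $1-M_1/(jk)^2\ge\frac12$. Applying $L$ to (5) and projecting onto $X_\perp$ therefore gives $\|\chi\|\le C(|\alpha|+\|\chi\|)^2$, and so $\|\chi\|\le C'\alpha^2$. Thus either $\psi=0$, or $\phi=\chi/\alpha$ is small and the solution is the one found in Step 2.

**Step 5. Normalization.** The hypothesis in each row gives $d>0$, so small solutions are E-states. Put $\alpha=-A_0t/(kd)$. Since $k^2A_0B_0=1$,
$$-\frac{A_0}{kd}\Big(\frac1{B_0},\frac1{A_0}\Big)=\Big(kA_0-\frac1{kd},\ -\frac1{kd}\Big).$$
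Thus (7) is the stated expansion, and $p_2$ has the sign of $\Pi'(p_0)$. Formula (2) follows by inserting into $K$ the values
$$M_3=k^6\sum_{i=0}^2A_0^iB_0^{2-i},\qquad M_5=k^{10}\sum_{i=0}^4A_0^iB_0^{4-i}.\qquad\blacksquare$$

**The endpoints $d=0$.** When $A_0=B_0$, the quotient in (5) equals $-\int_0^1\partial_wR(A+\theta(B-A),\psi)\,d\theta$. It is still analytic, so Steps 1–4 apply. At the endpoints of (ii b) and (iii b), formula (7) gives $b>a$ for small $\alpha\ne0$. The thickness of the layer is $(b-a)(1+\psi'')>0$. So there is still a pitchfork of E-states, with the tabulated direction, issuing from a strip of zero width.

## 4. Proof of Theorem 2

As $p$ varies, $(A,B)$ runs affinely along a line $\Lambda(A,B)=0$. Here $\Lambda$ is one of $B-A$, $A$, $B$, $A+B$, minus a constant. The symmetry (3) preserves this class of lines, so we may assume $0<A_0<B_0$.

We construct a two-parameter family of solutions of (1), and follow the curve $\Lambda=0$ in its parameter plane.

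### 4.1 A two-parameter family

For $|\eta|<1$ and $y>y_*:=-\frac12(1-|\eta|)^2$, set
$$U_\pm(y)=\sqrt{(1\pm\eta)^2+2y},\qquad V(y)=y-\frac{U_+^3-U_-^3}{6\eta}.$$
At $\eta=0$ we take the limit $V=y-U_-$. Then $V$ is analytic in $(\eta,y)$, and
$$V'(y)=1-\frac2{U_++U_-},\qquad V''(0)=\frac1{1-\eta^2},\qquad V(y_*)=y_*-\tfrac43\sqrt{|\eta|}.$$
So $V$ is strictly convex, has its minimum at $0$, and tends to $+\infty$ as $y\to\infty$. The set
$$\Omega=\{q=(\eta,\varepsilon):\ |\eta|<1,\ \varepsilon>y_*,\ V(\varepsilon)<V(y_*)\}$$
is therefore open and connected.

For $q\in\Omega$, let $y$ solve
$$y''=-V'(y),\qquad y(0)=\varepsilon,\qquad y'(0)=0.$$
Then $\frac12y'^2+V(y)=V(\varepsilon)$. If $\varepsilon\ne0$, it follows that $y$ is even, has a least period $T$, and satisfies $y'\ne0$ on $(0,T/2)$.

The function $T$ extends analytically to all of $\Omega$, with $T(\eta,0)=2\pi\sqrt{1-\eta^2}$. Indeed, $z=y/\varepsilon$ solves $z''=-V'(\varepsilon z)/\varepsilon$ with $z(0)=1$ and $z'(0)=0$. This problem is analytic also at $\varepsilon=0$. The zeros of $z'$ are simple, and $T/2$ is the first positive one.

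Define
$$\ell=\frac1{mT},\qquad u_\pm(x)=\ell\,U_\pm\big(y(x/\ell)\big),\qquad W(x)=\ell\,y'(x/\ell).$$
These functions are $1/m$-periodic, with $u_\pm$ positive and even and $W$ odd. They satisfy
$$u_\pm u_\pm'=W,\qquad W'=\frac{2\ell}{u_++u_-}-1,\qquad u_+^2-u_-^2=4\eta\ell^2.\tag{8}$$
Let $A(q)$ and $B(q)$ be the means of $u_-$ and $u_+$. They are analytic on $\Omega$. Put $r(q)=(u_+-B,\ u_--A)$.

By (8), $u_+-u_-=2\eta\ell(1+W')$. Hence $B-A=2\eta\ell$ and $r_+-r_-=(B-A)W'$. So **for $\eta>0$ we have a solution of (1) with $u_+>u_->0$, and thus an E-state.**

### 4.2 Two lemmas on the norm

Let $\Omega_X=\{q\in\Omega:r(q)\in X^2\}$. It contains the segment $\varepsilon=0$, where $r=0$.

**Lemma 3.** *The set $\Omega_X$ is open, and $r:\Omega_X\to X^2$ is real-analytic.*

*Proof.* Fix $q\in\Omega_X$. Changing the sign of $\eta$ exchanges $u_+$ and $u_-$, so assume $\eta\ge0$. Since $s>3/2$, Cauchy–Schwarz gives $\sum j|f_j|e^{2\pi\sigma j}<\infty$ for $f\in X$. So $u_\pm$, $u_\pm'$ and $W$ extend continuously to the strip $S=\{|\operatorname{Im}x|\le\sigma/m\}$, holomorphically inside it.

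We claim that $u_\pm$ have no zeros in $S$. The first and third identities in (8) persist on $S$. So does the energy identity
$$\frac{W^2+u_-^2}{2\ell^2}+y_*-\frac{u_+^3-u_-^3}{6\eta\ell^3}=V(\varepsilon),$$
where the last fraction is read as $u_-/\ell$ if $\eta=0$.

At a zero of $u_-$ we would have $W=0$ and $u_+=\pm2\ell\sqrt\eta$. Then $V(\varepsilon)=y_*\mp\frac43\sqrt\eta\ge V(y_*)$, contrary to $q\in\Omega$. If $\eta=0$, then $u_+=u_-$ and the claim follows. If $\eta>0$, a zero of $u_+$ would give $W=0$ and $u_-=\pm2i\ell\sqrt\eta$, so $V(\varepsilon)$ would not be real. This proves the claim. Also $u_++u_-\ne0$ on $S$, by (8) if $\eta>0$ and by the claim if $\eta=0$.

Thus $Y=(u_+,u_-,W)$ maps $S$ into a compact subset of the domain of the holomorphic vector field
$$G_\ell(Y)=\Big(\frac W{u_+},\ \frac W{u_-},\ \frac{2\ell}{u_++u_-}-1\Big).$$
By (8), for each $x\in S$ the point $Y(x)$ is the image of $Y(0)$ under the time-one map of the field $xG_\ell$. That map is defined on an open set of triples $(x,\ell,Y(0))$ and is holomorphic there. Moreover, $\ell$ and $Y(0)$ are analytic in $q$.

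Use compactness of $S\cap\{|\operatorname{Re}x|\le1\}$, and then periodicity. For some $\sigma'>\sigma$, the functions $u_\pm$ extend to bounded holomorphic functions on the product of $\{|\operatorname{Im}x|<\sigma'/m\}$ and a complex neighbourhood of $q$. Their $j$-th Fourier coefficients are holomorphic on this neighbourhood and uniformly $O(e^{-2\pi\sigma'j})$. The Fourier series of $r$ therefore converges there uniformly in the complexification of $X^2$. This proves both assertions. $\blacksquare$

**Lemma 4.** *For each $N$, the set $\{q\in\Omega_X:\ A+B+\|r\|\le N\}$ is compact.*

*Proof.* Let $C$ denote constants independent of $q$ in this set. Since $A,B>0$ and $\sigma>0$, we have $|u_\pm|+|u_\pm''|\le C$ on $\mathbb R$. Let $u$ be the smaller of the two functions $u_\pm$, and let $\mu=\min u$. We first bound $\mu$ from below.

The function $W'=-V'(y)$ is largest where $y$, and hence $u$, is smallest. At that point $W'=(uu')'=\mu u''$. So $W'\le C\mu$ everywhere. As $W(0)=W(1)=0$, we get $|W|\le C\mu$. Since $(u^2)'=2W$, it follows that $u\le C\sqrt\mu$.

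Differentiating (8) gives $W''=-(1+W')W/(u_+u_-)$. Since $W$ vanishes at $0$ and $\pi/k$, integration by parts yields
$$\int_0^{\pi/k}\Big(k^2-\frac{1+W'}{u_+u_-}\Big)W\sin kx\,dx=0 .$$
If $\varepsilon\ne0$, then $W$ has a strict sign on $(0,\pi/k)$, so the bracket vanishes somewhere. If $\varepsilon=0$, the bracket vanishes identically. At a zero of the bracket,
$$1=k^2u_+u_--uu''-u'^2\le Cu\le C\sqrt\mu .$$
Hence $C^{-1}\le u_\pm\le C$.

At a zero of $y$ we have $u_\pm=\ell(1\pm\eta)$. So $\ell$ and $1\pm\eta$ lie between positive constants, and then so does $y-y_*=u^2/(2\ell^2)$. Every sequence in our set therefore has a subsequence along which $(\eta,\varepsilon,\min y)$ converges. The limit $(\eta,\varepsilon,\bar y)$ satisfies $|\eta|<1$, $\varepsilon>y_*$ and $y_*<\bar y\le0$. Also $V(\varepsilon)=V(\bar y)<V(y_*)$, so $(\eta,\varepsilon)\in\Omega$. The Fourier coefficients of $u_\pm$ are continuous on $\Omega$, so Fatou's lemma puts the limit in our set. $\blacksquare$

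### 4.3 Following the curve

We use the following classical consequence of Puiseux's theorem; see [G].

> Let $h\not\equiv0$ be real-analytic on a connected open subset of $\mathbb R^2$. Near a non-isolated zero $q$, the zero set of $h$ is a finite union of arcs that meet only at $q$. Each arc is the homeomorphic image of an open interval under a real-analytic map sending an interior point to $q$.

Take $h(q)=\Lambda(A(q),B(q))$ on $\Omega$, and let $Z=\{q\in\Omega_X:h(q)=0\}$. On the segment $\varepsilon=0$, $0<\eta<1$, write $\eta=\tanh\zeta$. There
$$(A,B)=k^{-1}(e^{-\zeta},e^{\zeta}),\qquad \zeta>0 .$$
For each of the four forms $\Lambda$, we thus have $\partial_\eta h\ne0$ on this segment. So $h$ has exactly one zero $q_0$ on it, which corresponds to $(A_0,B_0)$. Near $q_0$, the set $Z$ is an analytic graph $\eta=\eta(\varepsilon)$.

By Lemma 3 and Step 4, this graph maps into the curve of Theorem 1. The potential $\psi$ is $\ell^2y(x/\ell)$ minus its mean, so $\alpha=\ell(q_0)^2\varepsilon+O(\varepsilon^2)$. The graph is therefore a reparametrization of the local curve.

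Discard the isolated points of $Z$ and separate the arcs at each crossing. This gives a one-dimensional manifold without boundary. Its natural map to $\Omega_X$ is proper, because $Z$ is closed in $\Omega_X$ and is locally a finite union of arcs. The component through $q_0$ is a line or a circle.

Follow this component from $q_0$ into $\varepsilon>0$. While $\eta>0$, the path cannot return to $\varepsilon=0$. A first return would be at $q_0$, along the other half of the graph, and that half lies in $\varepsilon<0$. There are now two cases.

- **The path reaches $\eta=0$.** Stop it at the first such point, which lies in $\Omega_X$. On approaching that point, $u_+-u_-=2\eta\ell(1+W')\to0$ uniformly. This is collision. It cannot occur in case (i), where $B-A=2\eta\ell$ is a positive constant.

- **The path stays in $\eta>0$.** It never returns to $q_0$, so the component is a line. By properness, the path eventually leaves every compact subset of $\Omega_X$. Lemma 4 gives $A+B+\|r\|\to\infty$. Since $A$ and $B$ are affine in $p$, this is blow-up.

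In either case, parametrize the path, without its stopping point, by a half-line, using the parameter $t$ near $q_0$. On the opposite half-line, use the same values of $p$ and translate the profiles by $\pi/k$. By Step 2, the resulting curve agrees with the local one near $t=0$. Its points are E-states because $\eta>0$. It has local analytic reparametrizations by Puiseux's theorem and Lemma 3. $\blacksquare$
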